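\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\TT{\mathbb{T}}
\newcommand\LL{\mathbb{L}}
\newcommand\J{\mathcal{J}}
\newcommand\cH{\mathcal{H}}
\newcommand\cF{\mathcal{F}}
\newcommand\g{\mathfrak{g}}
\newcommand\lt{\mathfrak{t}}
\newcommand\db{\bar{\partial}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Equivariant formality beyond compact Hamiltonian actions]
{Equivariant formality of twisted generalized complex manifolds beyond compact Hamiltonian actions}
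\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin's equivariant formality theorem for twisted generalized complex manifolds has three hypotheses: the $\db\partial$-lemma, a moment map, and compactness of the group. Baird and Lin removed the first. We treat the other two. For an arbitrary action of a compact connected group on a compact twisted generalized K\"ahler manifold, we give a necessary and sufficient condition for formality. It depends only on a flux in $H^{0,1}$, and it holds whenever $H^{0,1}=0$. Assuming only the $\db\partial$-lemma, we compute the twisted equivariant cohomology of actions with a multivalued moment map, and obtain a converse to Lin's theorem.

We then prove formality for Hamiltonian actions of arbitrary Lie groups, including infinite dimensional ones. This is a case of a Blanchard--Deligne theorem for fibrations with generalized complex fibers. An example shows that in this generality the $\db\partial$-lemma cannot be removed.
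\end{abstract}

\maketitle

\section{Introduction}

The generalized complex structures of Hitchin \cite{H03} and Gualtieri \cite{Gua11} include both symplectic and complex structures, and their integrability may be twisted by a closed three form $H$. The cohomology adapted to such a manifold $M$ is the twisted cohomology $H(M,H)$. Lin and Tolman \cite{LT06} introduced Hamiltonian actions in this geometry. Such an action comes with an equivariantly closed extension $H+\alpha$ of $H$. The main theorem of Lin \cite[Theorems 4.5 and 4.7]{Lin08} says that
\begin{equation}\label{formality}
H_G(M,H+\alpha)\cong(\widehat{S\g^*})^G\otimes H(M,H)
\end{equation}
if $G$ is compact and connected, the action has a moment map, and $M$ satisfies the $\db\partial$-lemma, as compact generalized K\"ahler manifolds do. Building on work of Nitta \cite{Ni09}, Baird and Lin \cite{BL10} removed the last hypothesis for compact $M$ by applying Morse theory to the moment map. Both proofs need the moment map and the compactness of $G$. In this paper we go beyond each of these two hypotheses. The manifold $M$ is compact throughout.

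We first drop the moment map. Let a compact connected group $G$, with maximal torus $T$, preserve a twisted generalized K\"ahler structure, and let $H+\alpha$ be any equivariantly closed extension of $H$. Let $J_+$ be one of the two complex structures underlying $M$. The action has a flux $\phi:\lt\to H^{0,1}(M,J_+)$, which vanishes if the action is Hamiltonian for either generalized complex structure. Independently of the action, $H^{0,1}(M,J_+)$ carries a function $h$, the dimension of a twisted Dolbeault cohomology, with $h(0)=\dim H(M,H)$. We prove in Theorem \ref{GK} that
\[
\rank H_T(M,H+\alpha)=h(\phi(\xi))\qquad\text{for generic small }\xi\in\lt,
\]
and that \emph{the action is equivariantly formal if and only if $h\circ\phi$ is constant near $0$}. In particular, if $H^{0,1}(M,J_+)=0$, then \eqref{formality} and Kirwan injectivity hold for every action. The proof uses Witten's deformation \cite{Wi82} of the differential. We observe that for imaginary values of the parameter it preserves the generalized K\"ahler identities, with or without a moment map.

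If only the $\db\partial$-lemma is assumed, we compute $H_G(M,H+\alpha)$ for actions whose moment map is multivalued (Theorem \ref{multivalued}). Formality then holds exactly when the periods of the moment map annihilate $H(M,H)$. For exact $H$ this means that the action is Hamiltonian, which is a converse to Lin's theorem. The K\"ahler prototype of these results is due to Frankel \cite{Fr59}.

We next drop the compactness of $G$. For a general group, formality is a statement about associated bundles, so we consider fiber bundles $P\to B$ with generalized complex fibers. We call such a bundle Hamiltonian if the structures on the fibers extend to a complex Dirac structure on $P$. Theorem \ref{fibration} says that if one fiber satisfies the $\db\partial$-lemma, then over any connected base
\[
H(P,H)\cong H(B;\cH),
\]
where $\cH$ is the local system of twisted cohomologies of the fibers. It follows that \emph{a Hamiltonian action of any connected Lie group, of finite or infinite dimension, is formal} under the $\db\partial$-lemma (Theorem \ref{anygroup}). For symplectic fibers this is the theorem of Blanchard \cite{Bl56} and Deligne \cite{De68}. Their proof uses the Lefschetz operator, which twisted cohomology lacks. We use instead the subcomplex $\ker\partial$, following Deligne, Griffiths, Morgan and Sullivan \cite{DGMS} and its equivariant use in \cite{LS04,Lin07}. What makes this possible is a normal form for $d_H$ on the total space (Proposition \ref{normalform}).

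In view of \cite{BL10} one might hope to remove the $\db\partial$-lemma here too. We show that this fails already for $G=\Z^2$. We do not decide it for connected infinite dimensional groups. For symplectic manifolds that is the c-splitting question of Lalonde and McDuff \cite{LM03}, which has been studied by means of holomorphic curves; see \cite{Mc00,BPX}.

Real coupling Dirac structures on Poisson fibrations were studied by Wade \cite{Wa08} and by Brahic and Fernandes \cite{BF08}. Baraglia \cite{Ba12} studied the Gauss--Manin connection of a family of generalized complex manifolds. Associated bundles for compact groups appear in the work of Caviedes, Hu and Uribe \cite{CHU}.

Sections \ref{sec-coh} and \ref{sec-gc} recall what we need about twisted cohomology and generalized complex geometry. Section \ref{sec-nomoment} treats actions without a moment map. Section \ref{sec-fib} treats fibrations and arbitrary groups. Section \ref{sec-ex} gives examples, including those which show that the hypotheses of Section \ref{sec-fib} are needed.

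\section{Twisted equivariant cohomology}\label{sec-coh}

Forms have complex coefficients, and brackets of operators are graded commutators. The manifold $M$ is compact and connected.

\subsection{Twisted cohomology}
For a closed real three form $H$ put $d_H=d-H\wedge$, and let $H(M,H)$ be its cohomology. A section $X+\zeta$ of $\TT M=TM\oplus T^*M$ acts on forms by the Clifford multiplication $\iota_X+\zeta\wedge$. For a two form $C$ we have
\begin{equation}\label{cartan}
e^{-C}d_He^{C}=d_{H-dC},\qquad
[d_H,X+\zeta]=L_X+(d\zeta-\iota_XH)\wedge .
\end{equation}

Let $\pi:P\to B$ be a fiber bundle with compact fibers $P_b$, and let $H$ be a closed three form on $P$. If $U$ is a ball containing $b$, restriction $H(P|_U,H)\to H(P_b,H)$ is an isomorphism. So the spaces $H(P_b,H)$ form a local system $\cH$. Put $N=\pi^*T^*B\subset T^*P$. The ideals generated by $\wedge^pN$ filter $(\Omega(P),d_H)$. The resulting Leray spectral sequence has $E_2=H(B;\cH)$.

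\subsection{The equivariant theory}\label{sub-eq}
Let a compact connected Lie group $G$, with maximal torus $T$, act on $M$ and preserve $H$. An equivariant linear map $\alpha:\g\to\Omega^1(M,\R)$ makes $H+\alpha$ equivariantly closed if $d\alpha^\xi=\iota_{\xi_M}H$ and $\alpha^\xi(\xi_M)=0$ for all $\xi$. In terms of $v_\xi=\xi_M+\alpha^\xi$ and $L_\xi=L_{\xi_M}$, this says
\begin{equation}\label{vxi}
[d_H,v_\xi]=L_\xi,\qquad v_\xi^2=0 .
\end{equation}
In particular $G$ acts trivially on $H(M,H)$. The twisted equivariant cohomology $H_G(M,H+\alpha)$ is the cohomology of
\[
\prod_{p\ge0}(S^p\g^*\otimes\Omega(M))^G,\qquad (D\gamma)(\xi)=(d_H-v_\xi)\gamma(\xi).
\]
The action is \emph{equivariantly formal} if evaluation at $\xi=0$ induces a surjection $H_G(M,H+\alpha)\to H(M,H)$. We use three facts from \cite[Section 2]{BL10}, the last of which is due to Hu and Uribe \cite{HU09}.
\begin{itemize}
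\item[a)] Formality implies an isomorphism \eqref{formality} of $(\widehat{S\g^*})^G$-modules.
\item[b)] The action of $G$ is formal if and only if that of $T$ is.
\item[c)] The kernel of $H_T(M,H+\alpha)\to H_T(M^T,H+\alpha)$ is a torsion module over $\widehat{S\lt^*}$.
\end{itemize}

\section{Generalized complex geometry}\label{sec-gc}

\subsection{Dirac structures}
We follow \cite{Gua11}. The $H$-twisted Dorfman bracket is defined by $[v,w]_H=[[d_H,v],w]$. An $H$-twisted complex Dirac structure is a maximal isotropic subbundle $\LL\subset\TT_\C$ whose sections are closed under this bracket.

For a maximal isotropic $\LL$, let $\cF_j$ be the space of forms annihilated by all products of $j+1$ sections of $\LL$. Then $\cF_0$ is the space of sections of a line bundle $K$, the pure spinor line, which determines $\LL$. If $\LL'$ is an isotropic complement of $\LL$, then $\cF_j=\bigoplus_{i\le j}\Gamma(\wedge^i\LL'\cdot K)$. If $\LL$ is a Dirac structure, then
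\begin{equation}\label{filtration}
d_H\cF_j\subset\cF_{j+1}.
\end{equation}
Indeed, for $l\in\Gamma(\LL)$ the operator $[d_H,l]$ normalizes $\Gamma(\LL)$ and so preserves each $\cF_j$. Now use $l\,d_H\varphi=[d_H,l]\varphi-d_H(l\varphi)$ and induction on $j$.

A complex two form $C$ acts on $\TT_\C$ by $e^C(X+\zeta)=X+\zeta+\iota_XC$. The filtration of $e^C\LL$ is $e^{-C}\cF_j$. If $\LL$ is $H$-twisted, then $e^C\LL$ is $(H-dC)$-twisted.

\subsection{The $\db\partial$-lemma}
A generalized complex structure $\J$ on $M^{2n}$ is given by a Dirac structure $L$, its $i$-eigenbundle, with $L\cap\bar L=0$. The bundles $U^k=\wedge^{k+n}\bar L\cdot K$ grade the forms, and $\overline{U^k}=U^{-k}$. We have $d_H=\partial+\db$, where $\partial$ and $\db$ have degrees $-1$ and $1$, and both define elliptic complexes. A pair of anticommuting differentials satisfies the \emph{$\db\partial$-lemma} if
\[
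\ker\partial\cap\im\db=\im\partial\cap\ker\db=\im\db\partial .
\]
We will use the following form of the argument of \cite{DGMS}.

\begin{lemma}\label{zigzag}
Let $\Omega=\prod_{p\geq0}\Omega^p$ carry a differential $D=\partial+\db+D'$. Suppose that $\partial$ and $\db$ are anticommuting differentials on each $\Omega^p$ which satisfy the $\db\partial$-lemma. Suppose that $D'$ is a finite sum of operators which strictly raise $p$, and that $[\partial,D']=0$. Then
\[
(\Omega,D)\longleftarrow(\ker\partial,D)\longrightarrow(\ker\partial/\im\partial,D')
\]
are quasi-isomorphisms. They remain so on the complexes associated to the filtration by $p$.
\end{lemma}

\begin{proof}
Since $[\partial,D]=0$, both $\ker\partial$ and $\im\partial$ are subcomplexes. On $\im\partial$ the part of $D$ which preserves $p$ is $\db$, and $(\im\partial,\db)$ is acyclic by hypothesis. Solving successively in each degree $p$, we see that $(\im\partial,D)$ is acyclic. So is $\Omega/\ker\partial$, which $\partial$ identifies with $\im\partial$ up to the sign of the differential. Finally $\db(\ker\partial)\subset\im\partial$, so $D$ induces $D'$ on $\ker\partial/\im\partial$. The last assertion is the case $D'=0$.
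\end{proof}

If $M$ satisfies the $\db\partial$-lemma, the case $D'=0$ identifies $H(M,H)$ with the graded space $H_\partial(M)=\ker\partial/\im\partial$.

\subsection{Generalized K\"ahler manifolds}
A generalized K\"ahler structure is a pair of commuting $H$-twisted generalized complex structures $\J_1,\J_2$ such that $\langle-\J_1\J_2\,\cdot,\cdot\rangle$ is positive definite. Put $L_+=L_1\cap L_2$ and $L_-=L_1\cap\bar L_2$. A real section of $\TT M$ decomposes as
\[
w=\bar w_++w_++\bar w_-+w_-,\qquad w_\pm\in\Gamma(L_\pm).
\]
The forms carry a bigrading for which these four terms have bidegrees $(1,0)$, $(-1,0)$, $(0,1)$ and $(0,-1)$.

\begin{theorem}[Gualtieri \cite{Gua04,Gua14}]\label{gualtieri}
The bundle $L_+$ projects isomorphically onto the $(0,1)$-vectors of a complex structure $J_+$ on $M$. We have $d_H=\bar\delta_++\delta_++\bar\delta_-+\delta_-$, with the four bidegrees above. For a Hermitian metric on forms determined by $(\J_1,\J_2)$,
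\[
\bar\delta_+^{\,*}=-\delta_+,\qquad \bar\delta_-^{\,*}=\delta_- .
\]
The $\db\partial$-lemma holds for both $\J_1$ and $\J_2$.
\end{theorem}

For real $w$ it follows that
\begin{equation}\label{adjoint}
\bar w_+^{\,*}=w_+,\qquad \bar w_-^{\,*}=-w_- .
\end{equation}
For $w=df$ this is obtained by taking the adjoint of $[\bar\delta_\pm,f]$. That case suffices. Indeed the real parts of $L_\pm\oplus\bar L_\pm$ are definite and $T^*M$ is isotropic, so $T^*M$ projects onto each of them.

Let $\db_+$ be the ordinary Dolbeault operator of $J_+$. Sending a covector to its $\bar L_+$-component defines an isomorphism $c:\wedge^{0,1}T^*M\to\bar L_+$, which we extend to exterior powers. Take the components of bidegree $(1,0)$ in $[d_H,f]=df$ and of bidegree $(2,0)$ in $[d_H,\eta]=d\eta$. This gives
\begin{equation}\label{cformula}
[\bar\delta_+,f]=c(\db_+f),\qquad[\bar\delta_+,c(\eta)]=c(\db_+\eta)
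\end{equation}
for functions $f$ and $(0,1)$-forms $\eta$. If $\db_+\eta=0$, then $\bar\delta_++c(\eta)$ is an elliptic differential. Adding $\db_+f$ to $\eta$ conjugates it by $e^f$. We therefore obtain a function
\[
h:H^{0,1}(M,J_+)\to\Z_{\ge0},\qquad h([\eta])=\dim H\big(\Omega(M),\bar\delta_++c(\eta)\big).
\]
It is an analogue of the function whose jumps were studied by Green and Lazarsfeld \cite{GL87}.

\section{The twisted equivariant cohomology of actions without a moment map}\label{sec-nomoment}

In this section $G$, $T$ and $\alpha$ are as in Section \ref{sub-eq}. Recall from \cite{LT06} that an action preserving $\J$ is Hamiltonian if $\J v_\xi=d\mu^\xi$ for an equivariant map $\mu:M\to\g^*$.

\subsection{Generalized K\"ahler manifolds}
Suppose that $G$ preserves $\J_1$ and $\J_2$. For $\xi\in\lt$ write $v=v_\xi$, and define a $T$-invariant $(0,1)$-form $\eta^\xi$ by
\[
c(\eta^\xi)=-i\,\bar v_+ .
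\]
The right side is the $\bar L_+$-component of both $\J_1v$ and $\J_2v$. The operator $L_\xi$ preserves the bigrading, so \eqref{vxi} gives $[\bar\delta_+,\bar v_+]=0$. By \eqref{cformula}, $\db_+\eta^\xi=0$.

\begin{definition}
The \emph{flux} of the action is the linear map
\[
\phi:\lt\to H^{0,1}(M,J_+),\qquad\xi\mapsto[\eta^\xi].
\]
\end{definition}

If $\mu$ is a moment map for $\J_1$ or for $\J_2$, then $\eta^\xi=\db_+\mu^\xi$ and the flux vanishes. Let $\Omega^T$ denote the $T$-invariant forms.

\begin{proposition}\label{hodge}
For every $\xi\in\lt$,
\[
H(\Omega^T,d_H-iv_\xi)\cong H\big(\Omega^T,\bar\delta_++c(\eta^\xi)\big).
\]
\end{proposition}

\begin{proof}
Put $A=\bar\delta_+-i\bar v_+=\bar\delta_++c(\eta^\xi)$ and $B=\bar\delta_--i\bar v_-$. By Theorem \ref{gualtieri} and \eqref{adjoint}, we have $A^*=-\delta_++iv_+$ and $B^*=\delta_--iv_-$. Hence
\[
D:=d_H-iv=A-A^*+B+B^* .
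\]
On $\Omega^T$ we have $D^2=0$ by \eqref{vxi}. Separating bidegrees gives, on $\Omega^T$,
\[
A^2=B^2=[A,B]=[A,B^*]=0,\qquad[A,A^*]=[B,B^*].
\]
These relations and their adjoints give $[D,D^*]=2[A,A^*]+2[B,B^*]=4[A,A^*]$ on $\Omega^T$. The operator $[A,A^*]$ is elliptic on $M$ and commutes with $T$. By the Hodge theorem, both cohomologies are isomorphic to its kernel in $\Omega^T$.
\end{proof}

For the trivial group this says that $h(0)=\dim H(M,H)$.

\begin{theorem}\label{GK}
Let a compact connected Lie group $G$ preserve an $H$-twisted generalized K\"ahler structure on a compact manifold $M$, and let $H+\alpha$ be any equivariantly closed extension of $H$.
\begin{itemize}
\item[a)] For all $\xi$ in an open dense subset of a neighborhood of $0\in\lt$, the rank of the $\widehat{S\lt^*}$-module $H_T(M,H+\alpha)$ equals $h(\phi(\xi))$.
\item[b)] The action of $G$ is equivariantly formal if and only if $h(\phi(\xi))=h(0)$ for all $\xi$ near $0$.
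\end{itemize}
\end{theorem}

\begin{proof}
Let $V\cong H(M,H)$ be the space of $d_H$-harmonic forms. Since $T$ acts by isometries and acts trivially on cohomology, $V\subset\Omega^T$. Let $\Pi$ be the orthogonal projection onto $V$. Let $R$ be $d_H^*$ composed with the Green operator, so that $1-\Pi=[d_H,R]$.

Extend $v$ complex linearly to $u\in\lt_\C$. For small $u$ the operator $1-Rv_u$ is invertible on $L^2$. Its inverse preserves smooth forms, because $R$ gains one derivative. The homological perturbation lemma (see \cite{Cr04}) now gives a homotopy equivalence between $(\Omega^T,d_H-v_u)$ and $(V,a(u))$, where
\[
a(u)=-\Pi\,v_u(1-Rv_u)^{-1}|_V .
\]
This is a holomorphic function of $u$ near $0$, with $a(0)=0$. The same formulas, read as formal power series, give an isomorphism of modules
\begin{equation}\label{model}
H_T(M,H+\alpha)\cong H(\widehat{S\lt^*}\otimes V,\,a)
\end{equation}
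which commutes with evaluation at $0$.

Next let $\Omega'$ be the space of forms whose $T$-average vanishes. The $\bar\delta_+$-harmonic forms are the elements of $V$. So the self-adjoint elliptic operator $\bar\delta_++\bar\delta_+^{\,*}$ is invertible on $\Omega'$, and this persists under small invariant perturbations of order zero. Hence $(\Omega',\bar\delta_++c(\eta^\xi))$ is acyclic for small $\xi\in\lt$. Proposition \ref{hodge} now gives
\begin{equation}\label{dimension}
h(\phi(\xi))=\dim H(\Omega^T,d_H-iv_\xi)=\dim V-2\rank a(i\xi)
\end{equation}
for small $\xi\in\lt$.

Let $r$ be the rank of the matrix $a$ over the fraction field of $\widehat{S\lt^*}$. By \eqref{model}, $H_T(M,H+\alpha)$ has rank $\dim V-2r$. A nonzero holomorphic function near $0\in\lt_\C$ cannot vanish on an open subset of $i\lt$. Applying this to the minors of $a$, we see that $\rank a(i\xi)=r$ for an open dense set of small $\xi$. With \eqref{dimension} this proves a).

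The action of $T$ is formal if and only if each element of $V$ is the constant term of a cocycle in \eqref{model}. Cocycles whose constant terms form a basis of $V$ form a basis of $\widehat{S\lt^*}\otimes V$. So formality is equivalent to $a=0$, that is, to $a(i\xi)=0$ for all small $\xi\in\lt$. Now b) follows from \eqref{dimension} and fact b) of Section \ref{sub-eq}.
\end{proof}

\begin{corollary}\label{fluxzero}
Suppose that the flux vanishes, as it does for every action when $H^{0,1}(M,J_+)=0$. Then \eqref{formality} holds, and the restriction
\[
H_T(M,H+\alpha)\to H_T(M^T,H+\alpha)
\]
is injective.
\end{corollary}

\begin{proof}
The action is formal by Theorem \ref{GK}. So $H_T(M,H+\alpha)$ is a free module and has no torsion. Apply facts a) and c) of Section \ref{sub-eq}.
\end{proof}

\subsection{Multivalued moment maps}
Now let $G$ preserve a single generalized complex structure $\J$. We say that the action has a \emph{multivalued moment map} if $\vartheta^\xi:=\J v_\xi$ is a closed one form for every $\xi\in\g$.

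\begin{theorem}\label{multivalued}
Suppose that $M$ satisfies the $\db\partial$-lemma and that the action has a multivalued moment map. Then multiplication by $[\vartheta^\xi]$ on $H(M,H)$ is a sum $\vartheta^\xi_++\vartheta^\xi_-$ of operators of degrees $1$ and $-1$. With $\lambda_\xi=i(\vartheta^\xi_+-\vartheta^\xi_-)$ we have
\[
H_G(M,H+\alpha)\cong H\big((\widehat{S\g^*})^G\otimes H(M,H),\ -\lambda\big),
\]
where $(\lambda\gamma)(\xi)=\lambda_\xi\gamma(\xi)$. The action is formal if and only if every $[\vartheta^\xi]$ annihilates $H(M,H)$. If $H$ is exact, it is formal if and only if it is Hamiltonian.
\end{theorem}

\begin{proof}
The components of $v_\xi$ in $\bar L$ and $L$ are $v^\pm_\xi=\frac12(v_\xi\pm i\vartheta^\xi)$. They have degrees $\pm1$. Since $d\vartheta^\xi=0$, we have $[d_H,v_\xi^\pm]=\frac12L_\xi$, which has degree zero. Comparing degrees,
\[
[\partial,v^+_\xi]=\tfrac12L_\xi,\qquad[\partial,v^-_\xi]=0 .
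\]
An equivariant form satisfies $L_\xi\gamma(\xi)=0$. So $\partial$ anticommutes with the term $D'=-v$ of the equivariant differential.

Averaging over $G$ shows that the $\db\partial$-lemma holds on each space $\Omega^p=(S^p\g^*\otimes\Omega(M))^G$. It also shows that the $\partial$-cohomology of $\Omega^p$ is
\[
(S^p\g^*\otimes H_\partial(M))^G=(S^p\g^*)^G\otimes H(M,H).
\]
Lemma \ref{zigzag} therefore applies.

To identify the induced differential, represent a class in $H(M,H)$ by an invariant form $z$ with $\partial z=\db z=0$. The forms $v^\pm_\xi z$ are $\partial$-closed. The form $\vartheta^\xi\wedge z=-iv^+_\xi z+iv^-_\xi z$ is both $\partial$-closed and $d_H$-closed. So $\vartheta^\xi_\pm$ is induced by $\mp iv^\pm_\xi$, and $v_\xi$ induces $\lambda_\xi$.

The quasi-isomorphisms commute with evaluation at $0$. As $\lambda$ is linear in $\xi$, a class $x$ extends equivariantly if and only if $\lambda_\xi x=0$ for all $\xi$. Moreover $\lambda_\xi=0$ if and only if $\vartheta^\xi_+=\vartheta^\xi_-=0$. This proves the criterion.

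If $H=db$, then $e^b$ is $d_H$-closed, and $\vartheta^\xi\wedge e^b$ is $d_H$-exact only if $\vartheta^\xi$ is exact. When every $\vartheta^\xi$ is exact, averaging a linear choice of primitives gives a moment map.
\end{proof}

\begin{remark}
In Theorem \ref{multivalued} the only obstruction to formality is of first order in $\xi$. We do not know whether this is also true for every action in Theorem \ref{GK}.
\end{remark}

\section{The twisted cohomology of Hamiltonian fibrations}\label{sec-fib}

\subsection{Hamiltonian fibrations}
Let $\pi:P\to B$ be a fiber bundle over a connected manifold, with compact connected fibers of dimension $2n$. Let $H$ be a closed real three form on $P$. Recall that $N=\pi^*T^*B$.

\begin{definition}\label{def-fib}
A \emph{coupling} is an $H$-twisted complex Dirac structure $\LL$ on $P$ such that $\LL\cap N_\C=0$ and such that, for each $b\in B$, the induced Dirac structure
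\[
L_b=\{X+\zeta|_{P_b}\ :\ X+\zeta\in\LL,\ X\text{ tangent to }P_b\}
\]
satisfies $L_b\cap\bar L_b=0$. We call $(P,H,\LL)$ a \emph{Hamiltonian fibration}.
\end{definition}

Each fiber is thus a twisted generalized complex manifold. The monodromy is not required to be connected.

For instance, if $H=0$ and $\tau$ is a closed two form on $P$ which is symplectic on the fibers, then $e^{i\tau}$ is the pure spinor of a coupling. For a local model, let $(M,L,H)$ be a generalized complex manifold and let $A$ be any real section of $N$ on $U\times M$. Then
\begin{equation}\label{localmodel}
\LL_A=e^{-i\,dA}(T_\C U\oplus L)
\end{equation}
is a coupling, because $dA$ is closed and vanishes on the fibers. If $U=\R$ and $A=f\,dt$, then $\LL_A$ contains $\partial_t-\J d_Mf$. So every time dependent Hamiltonian flow on $M$ occurs as the parallel transport of a coupling.

\begin{proposition}\label{normalform}
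A coupling determines a real section $F$ of $\wedge^2N$ and a bigrading
\[
\Omega(P)=\bigoplus_{p,k}\Omega^{p,k},\qquad\Omega^{p,k}\cong\Gamma(\wedge^pN\otimes U^k),
\]
where $U^k$ is the grading of forms on the fibers, such that
\begin{equation}\label{D}
D:=e^{iF}d_He^{-iF}=\partial+\db+\nabla-2i[\partial,F].
\end{equation}
Here $\partial$ and $\db$ are the fiberwise operators, $\nabla$ has bidegree $(1,0)$, and the last term has bidegree $(2,-1)$. Moreover, $\partial$ anticommutes with each term of \eqref{D}.
\end{proposition}

\begin{proof}
We first split $\TT P$. The bundle $N^\perp$ consists of the elements with vertical vector part, and $N^\perp/N$ is the generalized tangent bundle of the fibers. Since $\LL\cap N_\C=0$, the bundle $L'=\LL\cap N_\C^\perp$ maps isomorphically onto the bundle of the $L_b$. So $L'\oplus\bar L'$ is the complexification of a real subbundle $W$ which maps isometrically onto $N^\perp/N$. In particular $W$ is nondegenerate, $N^\perp=W\oplus N$, and $N$ is maximal isotropic in $W^\perp$.

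The $W$-component of an element of $\LL$ is orthogonal to $L'$, so it lies in $L'$. Hence $\LL=L'\oplus E'$, where $E'$ is an isotropic complement of $N_\C$ in $W^\perp_\C$. Such complements form an affine space under $C\mapsto e^C$, with $C\in\wedge^2N_\C$. There are therefore a unique real isotropic complement $E$ of $N$ in $W^\perp$ and a unique real $F\in\Gamma(\wedge^2N)$ with $E'=e^{iF}E_\C$. As $e^{iF}$ fixes $N^\perp$,
\[
\TT P=W\oplus E\oplus N,\qquad\LL=e^{iF}(L'\oplus E_\C).
\]

Let $S$ be the bundle of forms annihilated by $E$. Since $E$ and $N$ are dual isotropic bundles, the wedge product identifies $\wedge N\otimes S$ with $\wedge T^*P$. Restriction identifies $S$, as a Clifford module over $W$, with the forms on the fibers. This defines $\Omega^{p,k}$. Conjugation exchanges $\Omega^{p,k}$ and $\Omega^{p,-k}$, and $\bigoplus_{q\ge p}\Omega^{q,*}$ is the Leray filtration. The filtration of $\LL$ is
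\[
\cF_j=e^{-iF}\bigoplus_{p+k+n\le j}\Omega^{p,k}.
\]
By \eqref{filtration}, the operator $D=d_H-i\,dF\wedge$ raises $p+k$ by at most one. Its conjugate $\bar D=d_H+i\,dF\wedge$ raises $p-k$ by at most one.

Let $d_{a,b}$ be the component of $d_H$ of bidegree $(a,b)$. It vanishes unless $a\ge0$ and $a+b$ is odd. The components with $a=0$ make up the fiberwise twisted differential, so $d_{0,-1}=\partial$ and $d_{0,1}=\db$.

Locally $dF=\sum df_{rs}\wedge db^r\wedge db^s$, and $df_{rs}$ lies in $T^*P\subset N^\perp=W\oplus N$. So multiplication by $dF$ has only three components, $\psi_{2,1}$, $\psi_{2,-1}$ and $\psi_{3,0}$. From $dF\wedge=[d_H,F]$ we get $\psi_{2,-1}=[\partial,F]$.

In all other bidegrees $D$ and $\bar D$ agree with $d_H$. There $d_{a,b}$ vanishes unless $a+|b|\le1$, which leaves $\partial$, $\db$ and $\nabla:=d_{1,0}$. The components of $D$ of bidegrees $(2,1)$ and $(3,0)$ vanish because they raise $p+k$ by three. The component of $\bar D$ of bidegree $(2,-1)$ vanishes because it raises $p-k$ by three. Thus $d_{2,-1}=-i\psi_{2,-1}$, and the component of $D$ of this bidegree is $-2i[\partial,F]$. This proves \eqref{D}.

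The last assertion consists of the components of $D^2=0$ of bidegrees $(0,-2)$, $(0,0)$, $(1,-1)$ and $(2,-2)$.
\end{proof}

For a form $\beta$ on $B$ we have $[D,\pi^*\beta]=\pi^*d\beta$. So $\nabla$ satisfies the Leibniz rule over $\Omega(B)$, and the other terms of \eqref{D} are $\Omega(B)$-linear.

\begin{lemma}\label{parameters}
If one fiber $M$ of a Hamiltonian fibration satisfies the $\db\partial$-lemma, then so do all fibers, and so does the pair $(\partial,\db)$ on $\Omega(P)$. The spaces $H_\partial(P_b)$ form a vector bundle $\cH_\partial$, and on $\Omega(P)$ we have $\ker\partial/\im\partial=\Omega(B;\cH_\partial)$.
\end{lemma}

\begin{proof}
A vector field $Y$ on $B$ has a unique lift $\tilde Y=X+\zeta$ to a section of $E$. On $\Omega^{0,*}$, the space of forms along the fibers, put $\nabla_Y=\tilde Y\cdot\nabla$. This operator preserves $k$. It commutes with $\partial$ and $\db$, because $[\nabla,\partial]=[\nabla,\db]=0$ by $D^2=0$.

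Since $\tilde Y$ annihilates $\Omega^{0,*}$, the operator $\nabla_Y$ is induced by $[d_H,\tilde Y]$ modulo the ideal generated by $N$. By \eqref{cartan} it is the sum of $L_X$ and multiplication by a two form. As the fibers are compact, $\nabla$ has parallel transport along every path in $B$. The transport is the composite of a diffeomorphism of fibers and the exponential of a two form, and it depends smoothly on the path. It intertwines the gradings and the operators $\partial$ and $\db$.

So all fibers satisfy the lemma. Moreover, radial transport over a ball $U$ identifies $\Omega^{0,*}(P|_U)$ with $C^\infty(U,\Omega(M))$, in such a way that $\partial$ and $\db$ become constant operators.

By ellipticity $\im\partial$ is closed in $\Omega(M)$ and $H_\partial(M)$ is finite dimensional. Hence $\im\db\partial=\im\partial\cap\ker\db$ is closed too. A continuous surjection of Fr\'echet spaces $V\to V'$ induces a surjection $C^\infty(U,V)\to C^\infty(U,V')$; see \cite[Chapters 43, 44 and 50]{Tr67}. Apply this to
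\[
\partial:\Omega(M)\to\im\partial,\qquad\db\partial:\Omega(M)\to\im\db\partial,\qquad\ker\partial\to H_\partial(M).
\]
The remaining assertions follow over $U$. They follow over $B$ by a partition of unity, since $\partial$ and $\db$ are $C^\infty(B)$-linear.
\end{proof}

\begin{theorem}\label{fibration}
Let $(P,H,\LL)$ be a Hamiltonian fibration, one of whose fibers satisfies the $\db\partial$-lemma. Then the Leray spectral sequence of $H(P,H)$ degenerates at $E_2$. The coupling determines an isomorphism of $H(B)$-modules
\[
H(P,H)\cong H(B;\cH)
\]
which is compatible with restriction to the fibers.
\end{theorem}

\begin{proof}
Multiplication by $e^{iF}$ identifies $(\Omega(P),d_H)$ with $(\Omega(P),D)$. It preserves the Leray filtration and is the identity on the fibers. By Proposition \ref{normalform} and Lemma \ref{parameters}, we may apply Lemma \ref{zigzag} with $D'=\nabla-2i[\partial,F]$.

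If $\partial z=0$, then $[\partial,F]z=\partial(F\wedge z)$ is $\partial$-exact. So on $\ker\partial/\im\partial=\Omega(B;\cH_\partial)$ the induced differential is $\nabla$ alone. It is a flat connection, since $D^2=0$. We obtain $\Omega(B)$-linear filtered quasi-isomorphisms
\[
(\Omega(P),d_H)\xleftarrow{\ e^{-iF}\ }(\ker\partial,D)\longrightarrow(\Omega(B;\cH_\partial),\nabla).
\]
They induce isomorphisms on $E_1$, and the spectral sequence of the last complex degenerates at $E_2$.

The construction commutes with restriction to open subsets of $B$ and to fibers. Over a ball $U$ it shows that the flat sections of $\cH_\partial$ are the restrictions to the fibers of classes in $H(P|_U,H)$. Hence $(\cH_\partial,\nabla)$ is the local system $\cH$.
\end{proof}

\subsection{Hamiltonian actions of arbitrary groups}
Now let $G$ be any Lie group, modelled on a locally convex space and possibly disconnected. The flow of a general Hamiltonian moves a generalized complex structure by a $B$-field, so we allow $B$-fields in the action.

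\begin{definition}\label{def-action}
A \emph{Hamiltonian action} of $G$ on $(M,\J,H)$ consists of a smooth action on $M$, a smooth family of real two forms $\beta_g$, and a smooth equivariant family of real functions $\mu^\xi$, linear in $\xi\in\g$, with the following properties.
\begin{itemize}
\item[a)] The operators $\hat g=e^{\beta_g}g^*$ form a right action of $G$ on $\Omega(M)$ which commutes with $d_H$ and preserves each $U^k$.
\item[b)] The derivative of $g\mapsto\hat g$ at the identity in the direction $\xi$ is $[d_H,v_\xi]$, where $v_\xi=-\J d\mu^\xi$.
\end{itemize}
\end{definition}

By \eqref{cartan}, condition b) says that $v_\xi=\xi_M+\alpha^\xi$ for a one form $\alpha^\xi$, and that the derivative of $\beta_g$ is $d\alpha^\xi-\iota_{\xi_M}H$. Since $\J$ is orthogonal, the $v_\xi$ are mutually orthogonal. When $\beta_g=0$ this is the definition of \cite{LT06}.

\begin{proposition}\label{associated}
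For every principal $G$-bundle $Q\to B$ over a connected finite dimensional manifold, $P=Q\times_GM$ is a Hamiltonian fibration with fiber $M$. Its three form $H_P$ is determined up to $B$-transform, and $\cH=Q\times_GH(M,H)$.
\end{proposition}

\begin{proof}
Let $G$ act on $Q$ from the left and on $Q\times M$ diagonally. Pull back $H$, $\beta_g$, $\alpha$ and $\mu$ to $Q\times M$, and write $\iota_\xi$ for contraction with the generator of the diagonal action. We claim that $Q\times M$ has a real two form $C$ with
\begin{equation}\label{C}
g^*C=C-\beta_g,\qquad\iota_\xi C=-\alpha^\xi .
\end{equation}

Let $s$ be a section of $Q$ over an open set $U$. At the points of $s(U)\times M$ there is a unique $C$ which vanishes on this slice and satisfies the second equation, because $\alpha^\xi(\xi'_M)=-\alpha^{\xi'}(\xi_M)$. Extend it over $Q|_U\times M$ by the first equation. This is consistent because $\hat g$ is an action. The second equation persists because $\hat gv_\xi\hat g^{-1}=v_{\Ad_{g^{-1}}\xi}$. A partition of unity on $B$ proves the claim. Two solutions of \eqref{C} differ by a form pulled back from $P$.

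By a) we have $g^*H=H-d\beta_g$, so $H-dC$ is invariant. Differentiating \eqref{C} gives $L_\xi C=\iota_\xi H-d\alpha^\xi$, and hence $\iota_\xi dC=\iota_\xi H$. So $H-dC$ descends to a closed three form $H_P$ on $P$.

Choose a connection $\theta$ on $Q$. The one form $\mu^\theta$ on $Q\times M$ is invariant, and so $\iota_\xi d\mu^\theta=-d\mu^\xi$. Let $K$ be the pure spinor line of $\J$. Since $v_\xi-i\,d\mu^\xi$ is a section of $L$, every $\rho\in K$ satisfies $v_\xi\cdot\rho=i\,d\mu^\xi\wedge\rho$. Together with \eqref{C}, this shows that the line bundle of forms $e^{-C+i\,d\mu^\theta}K$ is invariant and is annihilated by every $\iota_\xi$. It therefore descends to $P$.

In the chart $P|_U\cong U\times M$ given by $s$, the descended line bundle is $e^{-s^*C+i\,dA}K$ with $A=s^*\mu^\theta$, and $H_P=H-d(s^*C)$. This is the pure spinor line of the $B$-transform of the local model \eqref{localmodel} by $s^*C$. So it defines a coupling.

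In the same chart, $\varphi\mapsto e^{-s^*C}\varphi$ identifies $H(M,H)$ with $H(P|_U,H_P)$, by \eqref{cartan}. By the first equation of \eqref{C}, two charts give identifications which differ on each fiber by an operator $\hat g$. This identifies $\cH$.
\end{proof}

\begin{theorem}[Equivariant formality]\label{anygroup}
Let a Lie group $G$ act in a Hamiltonian fashion on a compact $H$-twisted generalized complex manifold $M$ which satisfies the $\db\partial$-lemma. Then for every principal $G$-bundle $Q\to B$ as above,
\[
H(Q\times_GM,H_P)\cong H\big(B;Q\times_GH(M,H)\big)
\]
as $H(B)$-modules. If $G$ is connected, then
\[
H(Q\times_GM,H_P)\cong H(B)\otimes H(M,H),
\]
and every class in $H(M,H)$ extends to the total space.
\end{theorem}

\begin{proof}
The first assertion follows from Theorem \ref{fibration} and Proposition \ref{associated}. If $g_t$ is a smooth path in $G$ and $d_H\varphi=0$, then $\frac{d}{dt}\hat g_t\varphi$ is $d_H$-exact by Definition \ref{def-action}. So a connected group acts trivially on $H(M,H)$, and the local system is trivial.
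\end{proof}

When $G$ is compact and $B$ approximates its classifying space, this is Lin's theorem in the Borel model; see \cite{CHU} for the relation to the Cartan model. By Theorem \ref{gualtieri}, Theorem \ref{anygroup} applies to every compact generalized K\"ahler manifold. The group need only preserve one of the two generalized complex structures.

\section{Examples}\label{sec-ex}

The first two examples give actions to which the theorems of \cite{Lin08,BL10} do not apply.

\begin{example}
Let $X_1$ and $X_2$ be compact K\"ahler manifolds with $b_1=0$. Let a compact connected group act nontrivially on each by holomorphic isometries. On $X_1\times X_2$, let $\J_1$ be of symplectic type on $X_1$ and of complex type on $X_2$, and let $\J_2$ be the reverse. The vector part of $\J_kd\mu$ is always tangent to $X_k$. So the diagonal action is Hamiltonian for neither structure. Here $H^{0,1}(M,J_+)=0$, and this persists under small deformations. Corollary \ref{fluxzero} therefore applies to every invariant generalized K\"ahler structure near this one.
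\end{example}

\begin{example}
Suppose that $\J$ has type zero on a connected open set $O\subset M$. There $K$ is spanned by $e^{b+i\omega}$, with $\omega$ symplectic and $db=H$. Let $G$ be the group of compactly supported Hamiltonian diffeomorphisms of $(O,\omega)$. It acts on forms by $\hat g=e^bg^*e^{-b}$, and this action is Hamiltonian. The moment map $\mu^\xi$ is the compactly supported function with $d\mu^\xi=\iota_{\xi_M}\omega$, normalized to have mean zero if $O=M$. If $M$ satisfies the $\db\partial$-lemma, Theorem \ref{anygroup} applies to this infinite dimensional group.
\end{example}

The next example shows that the $\db\partial$-lemma cannot be removed from Theorems \ref{fibration} and \ref{anygroup}.

\begin{example}
Let $\mathcal N$ be $\C^3$ with the group law
\[
z\cdot w=(z_1+w_1,\ z_2+w_2,\ z_3+w_3+z_1w_2),
\]
and let $\Gamma$ be the subgroup of points with Gaussian integer coordinates. The Iwasawa manifold $M=\Gamma\backslash\mathcal N$ is a compact complex manifold, and we take $H=0$. It carries the forms $dz_1$, $dz_2$ and $\gamma=dz_3-z_1dz_2$.

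Let $R_1$ and $R_2$ be the right translations by $(1,0,0)$ and $(0,1,0)$. They are holomorphic. They commute on $M$, because the commutator of the two elements is central and lies in $\Gamma$. So they define an action of $G=\Z^2$, which is Hamiltonian since $\g=0$. They are isotopic to the identity, so the action on $H(M)$ is trivial. Also
\[
R_1^*\gamma=\gamma-dz_2,\qquad R_2^*\gamma=\gamma+dz_1 .
\]

Let $P\to\R^2/\Z^2$ be the quotient of $\R^2\times M$ by the maps $(s,t,m)\mapsto(s+1,t,R_1m)$ and $(s,t,m)\mapsto(s,t+1,R_2m)$. The form $\tilde\gamma=\gamma+s\,dz_2-t\,dz_1$ descends to $P$, and
\[
d\big((ds-dz_1)\wedge\tilde\gamma\big)=ds\wedge dt\wedge dz_1 .
\]
Thus the nonzero class $[ds\wedge dt]\otimes[dz_1]$ of $E_2$ is killed by $d_2$, and $\dim H(P)<4\dim H(M)$.
\end{example}

The last example shows that in Theorem \ref{fibration} the coupling cannot be replaced by a locally trivial family of structures on the fibers, even when they are simply connected and K\"ahler.

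\begin{example}
Let $\C P^3\to S^4$ be the twistor fibration, and put
\[
P=S^1\times\C P^3\longrightarrow B=S^1\times S^4,\qquad H=d\theta\wedge\omega,
\]
where $\omega$ is the Fubini--Study form and $\theta$ is the angle on $S^1$. The fibers are projective lines, on which $H$ vanishes. Over a ball in $B$ the form $H$ is removed by the $B$-field $\theta\omega$. On the fibers this has type $(1,1)$, so it preserves their complex structures. The family is therefore locally trivial.

The forms $d\theta$ and $\omega$ generate a subalgebra with zero differential which computes $H(P)$. So $H(P,H)$ is the cohomology of multiplication by $d\theta\wedge\omega$ on this subalgebra. It has dimension $2$, with basis $\omega^3$ and $d\theta$.

The local system $\cH$ has rank two. Its monodromy around $S^1$ is multiplication by the exponential of a nonzero multiple of $[\omega]$, which is a single unipotent Jordan block. Hence $\dim H(B;\cH)=2\dim H(S^4)=4$, and the spectral sequence does not degenerate.
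\end{example}

\begin{thebibliography}{DGMS75}

\bibitem[BPX24]{BPX} S. Bai, D. Pomerleano and G. Xu, \emph{Cohomological splitting over rationally connected bases}, arXiv:2406.00931.

\bibitem[BL10]{BL10} T. Baird and Y. Lin, \emph{Topology of generalized complex quotients}, J. Geom. Phys. \textbf{60} (2010); arXiv:0802.1341.

\bibitem[Ba12]{Ba12} D. Baraglia, \emph{Variation of Hodge structure for generalized complex manifolds}, arXiv:1205.0240.

\bibitem[Bl56]{Bl56} A. Blanchard, \emph{Sur les vari\'et\'es analytiques complexes}, Ann. Sci. \'Ecole Norm. Sup. \textbf{73} (1956).

\bibitem[BF08]{BF08} O. Brahic and R. L. Fernandes, \emph{Poisson fibrations and fibered symplectic groupoids}, Contemp. Math. \textbf{450} (2008).

\bibitem[CHU08]{CHU} A. Caviedes, S. Hu and B. Uribe, \emph{Chern--Weil homomorphism in twisted equivariant cohomology}, arXiv:0809.2241.

\bibitem[Cr04]{Cr04} M. Crainic, \emph{On the perturbation lemma, and deformations}, arXiv:math/0403266.

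\bibitem[De68]{De68} P. Deligne, \emph{Th\'eor\`eme de Lefschetz et crit\`eres de d\'eg\'en\'erescence de suites spectrales}, Publ. Math. IH\'ES \textbf{35} (1968).

\bibitem[DGMS75]{DGMS} P. Deligne, P. Griffiths, J. Morgan and D. Sullivan, \emph{Real homotopy theory of K\"ahler manifolds}, Invent. Math. \textbf{29} (1975).

\bibitem[Fr59]{Fr59} T. Frankel, \emph{Fixed points and torsion on K\"ahler manifolds}, Ann. of Math. \textbf{70} (1959).

\bibitem[GL87]{GL87} M. Green and R. Lazarsfeld, \emph{Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville}, Invent. Math. \textbf{90} (1987).

\bibitem[Gua04]{Gua04} M. Gualtieri, \emph{Generalized geometry and the Hodge decomposition}, arXiv:math/0409093.

\bibitem[Gua11]{Gua11} M. Gualtieri, \emph{Generalized complex geometry}, Ann. of Math. \textbf{174} (2011).

\bibitem[Gua14]{Gua14} M. Gualtieri, \emph{Generalized K\"ahler geometry}, Comm. Math. Phys. \textbf{331} (2014).

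\bibitem[H03]{H03} N. Hitchin, \emph{Generalized Calabi--Yau manifolds}, Q. J. Math. \textbf{54} (2003).

\bibitem[HU09]{HU09} S. Hu and B. Uribe, \emph{Extended manifolds and extended equivariant cohomology}, J. Geom. Phys. \textbf{59} (2009).

\bibitem[LM03]{LM03} F. Lalonde and D. McDuff, \emph{Symplectic structures on fiber bundles}, Topology \textbf{42} (2003); arXiv:math/0010275.

\bibitem[Lin07]{Lin07} Y. Lin, \emph{Generalized geometry, equivariant $\db\partial$-lemma, and torus actions}, J. Geom. Phys. \textbf{57} (2007); arXiv:math/0607401.

\bibitem[Lin08]{Lin08} Y. Lin, \emph{The equivariant cohomology theory of twisted generalized complex manifolds}, Comm. Math. Phys. \textbf{281} (2008); arXiv:0704.2804.

\bibitem[LS04]{LS04} Y. Lin and R. Sjamaar, \emph{Equivariant symplectic Hodge theory and the $d_G\delta$-lemma}, J. Symplectic Geom. \textbf{2} (2004).

\bibitem[LT06]{LT06} Y. Lin and S. Tolman, \emph{Symmetries in generalized K\"ahler geometry}, Comm. Math. Phys. \textbf{268} (2006).

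\bibitem[Mc00]{Mc00} D. McDuff, \emph{Quantum homology of fibrations over $S^2$}, Internat. J. Math. \textbf{11} (2000); arXiv:math/9905092.

\bibitem[Ni09]{Ni09} Y. Nitta, \emph{Convexity properties of generalized moment maps}, arXiv:0901.0361.

\bibitem[Tr67]{Tr67} F. Tr\`eves, \emph{Topological vector spaces, distributions and kernels}, Academic Press, 1967.

\bibitem[Wa08]{Wa08} A. Wade, \emph{Poisson fiber bundles and coupling Dirac structures}, Ann. Global Anal. Geom. \textbf{33} (2008).

\bibitem[Wi82]{Wi82} E. Witten, \emph{Supersymmetry and Morse theory}, J. Differential Geom. \textbf{17} (1982).

\end{thebibliography}

\end{document}
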